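# THE LARGEST GAP BETWEEN QUANTUM DEFICIT AND ENTANGLEMENT

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The quantum deficit is the entropy gained when a composite state is decohered in a product basis. We determine, up to an additive constant, how far its minimum $Q$ over product bases can exceed the relative entropy of entanglement $E_R$. Every state of two $d$-level systems obeys $Q\le E_R+\ln d-\ln\ln d+5$, and this is attained within a constant at every level of entanglement. Hence the largest deficit is $\ln d-\ln\ln d+O(1)$ among separable states and $2\ln d-\ln\ln d+O(1)$ among all states. In dimensions $m\le n$, the largest deficit and the largest discord of a separable state are both $\ln\min\{m,n/\ln n\}+O(1)$. The bound is also an entanglement criterion. It detects states that have the same spectrum and the same marginals as a classical state.

## I. INTRODUCTION

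Entropy inequalities are among the oldest tests of separability. Nielsen and Kempe [1] showed that the spectrum of a separable state is majorized by the spectra of its marginals. They also found an entangled state and a separable state with identical global and local spectra. To tell such states apart, Rajagopal and Rendell [2] introduced the quantum deficit $D$, the entropy gained on decohering a state in the eigenbases of its marginals. They observed that $D$ follows the concurrence in several two-qubit examples, and suggested that a minimization over local unitaries might turn it into an entanglement measure.

The minimum over all product bases is now called the zero-way deficit, or the relative entropy of quantumness [3, 4]. We denote it by $Q$. For maximally mixed marginals it coincides with the minimum proposed in [2]. It is never smaller than the relative entropy of entanglement $E_R$ [5], but it can be positive on separable states. This raises a quantitative question: how much of the deficit can be present without entanglement to account for it?

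The closest earlier work is that of Piani, Gharibian, Adesso, Calsamiglia, Horodecki and Winter [6]. For two $d$-level systems they proved that $Q<\ln d$ on separable states and $Q\le 2\ln d$ in general. They also constructed states within $4\ln\ln d+O(1)$ of each bound. Gharibian et al. [7] obtained $Q\le(1-1/d)\ln d$ for classical-quantum states. Chuan et al. [8] bounded the one-way deficit of separable states by aligning one basis vector with a product term of the state. These upper bounds improve on $\ln d$ by amounts that vanish as $d$ grows. As far as we know, it was open whether the true maximum stays within a constant of $\ln d$.

We show that it does not, and we find the missing term for all states. Our main result is

$$0\le Q(\rho)-E_R(\rho)\le \ln d-\ln\ln d+5 .$$

The proof uses a product basis chosen greedily from the state. The matching examples are built from random unitaries, following the literature on locking of classical correlations [9–12]. For separable states, the matching lower bound can already be obtained by inserting the uncertainty relation of [11] into the construction of [6]. The new contributions are the upper bound, its sharpness at every level of entanglement, and their consequences.

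Section II defines the quantities and constructs the greedy basis. Section III gives the results as four theorems, summarized in Table I. Section IV discusses their scope. Appendix A proves the lemma on random unitaries.

## II. PRELIMINARIES IN TERMS OF A GREEDY PRODUCT BASIS

Let $\rho$ be a state on $\mathbb C^m\otimes\mathbb C^n$, with $2\le m\le n$. Logarithms are natural. We write $S$ for the von Neumann entropy and $H$ for the Shannon entropy. Orthonormal bases $\{\alpha_x\}$ of $A$ and $\{\beta_y\}$ of $B$ define

$$p(x,y)=\langle\alpha_x\beta_y|\rho|\alpha_x\beta_y\rangle,\qquad \rho_{\rm dec}=\sum_{x,y}p(x,y)\,|\alpha_x\beta_y\rangle\langle\alpha_x\beta_y| . \tag{1}$$

The two quantities to be compared are

$$Q(\rho)=\min_{\alpha,\beta}H(p)-S(\rho),\qquad E_R(\rho)=\min_{\sigma\ \rm separable}\{-\mathrm{Tr}\,\rho\ln\sigma\}-S(\rho). \tag{2}$$

The function $E_R$ is convex, and on pure states it equals the entropy of entanglement [5]. A mixture of pure states of Schmidt rank at most $r$ therefore has $E_R\le\ln r$.

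The state $\rho_{\rm dec}$ is separable and $-\mathrm{Tr}\,\rho\ln\rho_{\rm dec}=H(p)$, so $E_R\le Q$. Choosing $\beta$ to diagonalize $\rho_B$ gives $H(p)\le\ln m+S(\rho_B)$. Together with the inequality $S(\rho_B)-S(\rho)\le E_R$ of [13], this yields the known bounds

$$E_R(\rho)\le Q(\rho)\le \ln m+S(\rho_B)-S(\rho)\le \ln m+E_R(\rho). \tag{3}$$

We shall also use the discord [14, 15],

$$\delta(\rho)=S(\rho_A)-S(\rho)+\inf\sum_a q_aS(\rho_{B|a}). \tag{4}$$

The infimum is over rank-one POVMs on $A$, where outcome $a$ has probability $q_a$ and leaves $B$ in the state $\rho_{B|a}$. Let $X,Y$ be the outcomes in eq. (1). Then $H(X)\ge S(\rho_A)$ and $H(Y|X)\ge\sum_xq_xS(\rho_{B|x})$, so $\delta\le Q$.

We now construct the special basis, assuming that $\rho$ is positive definite. Put $A_1=\mathbb C^m$ and $B_1=\mathbb C^n$. For $i=1,\dots,m$, choose unit vectors $\alpha_i\in A_i$ and $\beta_i\in B_i$ that attain

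$$p_i=\max\{\langle\alpha\beta|\rho|\alpha\beta\rangle:\ \alpha\in A_i,\ \beta\in B_i,\ \|\alpha\|=\|\beta\|=1\}. \tag{5}$$

Then put $A_{i+1}=A_i\cap\alpha_i^\perp$ and $B_{i+1}=B_i\cap\beta_i^\perp$. Finally, complete $\beta_1,\dots,\beta_m$ to a basis of $B$ in any way. In this basis $p(i,i)=p_i$ and $p_1\ge\dots\ge p_m>0$.

Write $x\wedge y=\min\{x,y\}$, and round each $p_i$ up to a power of $e$ to form the operator

$$\omega=\sum_{x,y}e^{\lceil\ln p_{x\wedge y}\rceil}\,|\alpha_x\beta_y\rangle\langle\alpha_x\beta_y|=\sum_ke^k\,\Pi_k . \tag{6}$$

The last sum is the spectral decomposition of $\omega$, and runs over finitely many integers $k$.

**Lemma 1**: For every product vector $\phi$ and every $k$,

$$\|\rho^{1/2}\Pi_k\phi\|^2\le2e^k\|\Pi_k\phi\|^2. \tag{7}$$

Since the $p_i$ are nonincreasing, the indices with $\lceil\ln p_i\rceil=k$ form an interval $[u,v]$. The pairs with $x\wedge y\in[u,v]$ split into two disjoint rectangles,

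$$[u,v]\times[u,n]\qquad\text{and}\qquad[v+1,m]\times[u,v].$$

The projector onto each rectangle is a tensor product. Hence $\Pi_k\phi=\phi'+\phi''$, where $\phi'$ and $\phi''$ are orthogonal product vectors in $A_u\otimes B_u$. By eq. (5),

$$\|\rho^{1/2}\Pi_k\phi\|\le\sqrt{p_u}\,(\|\phi'\|+\|\phi''\|)\le\sqrt{2p_u}\,\|\Pi_k\phi\| .$$

As $p_u\le e^k$, the lemma follows. ∎

The examples rest on a second lemma, which is proved in Appendix A.

**Lemma 2**: Let $d\ge2$, and let $K\ge6400\ln d$ be an integer. Let $\tau_1,\dots,\tau_K$ be states on $\mathbb C^d\otimes\mathbb C^d$ such that $\mathrm{Tr}_A\tau_j=I/d$ for every $j$ and $K^{-1}\sum_j\mathrm{Tr}_B\tau_j=I/d$. Then there are unitaries $U_1,\dots,U_K$ for which the state

$$\rho=\frac1K\sum_{j=1}^K(I\otimes U_j)\,\tau_j\,(I\otimes U_j)^\dagger \tag{8}$$

satisfies $H(p)\ge2\ln d-5.2$ in every product basis. Both marginals of $\rho$ equal $I/d$.

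## III. MAIN RESULTS

**Theorem A**: Every state on $\mathbb C^m\otimes\mathbb C^n$, with $2\le m\le n$, satisfies

$$Q(\rho)\le E_R(\rho)+\ln n-\ln\ln n+5. \tag{9}$$

In particular, a state with $Q>\ln n-\ln\ln n+5$ is entangled.

We may assume that $\rho$ is positive definite. Indeed, mixing in a small amount of $I/mn$ does not increase $E_R$, by convexity. Also, $Q$ is continuous, being the minimum of a continuous function over a compact set of bases.

Take the greedy basis of Sec. II and define

$$T=-\sum_{x,y}p(x,y)\ln p_{x\wedge y}. \tag{10}$$

We compare each of the two minimized quantities in eq. (2) with $T$.

*Step 1: every separable state $\sigma$ satisfies*

$$-\mathrm{Tr}\,\rho\ln\sigma\ \ge\ T-1-\ln22 . \tag{11}$$

This is a version, with many scales, of the bound of [16] on $E_R$ in terms of the largest product overlap $p_1$. If $\sigma$ is singular the left side is infinite, so let $\sigma>0$.

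The derivative of the operator logarithm at $\omega$ is the linear map

$$\mathcal L(X)=\sum_{k,l}e^{-(k+l)/2}\,\kappa(k-l)\,\Pi_kX\Pi_l,\qquad \kappa(t)=\frac{t/2}{\sinh(t/2)},\quad\kappa(0)=1. \tag{12}$$

The coefficients are the divided differences $(k-l)/(e^k-e^l)$, and $\mathcal L(\omega)=I$. The function $\kappa$ is positive, even, and decreasing on $[0,\infty)$. Thus

$$\sum_{t\in\mathbb Z}\kappa(t)\le1+\int_{-\infty}^\infty\kappa(t)\,dt=1+\pi^2<11 .$$

Let $\phi$ be a unit product vector and put $s_k=\|\Pi_k\phi\|$, so that $\sum_ks_k^2=1$. The Cauchy–Schwarz inequality and Lemma 1 give

$$|\langle\phi|\Pi_l\,\rho\,\Pi_k|\phi\rangle|\le2e^{(k+l)/2}s_ks_l .$$

Using $2s_ks_l\le s_k^2+s_l^2$, we obtain

$$\mathrm{Tr}\,\rho\,\mathcal L(|\phi\rangle\langle\phi|)\le2\sum_{k,l}\kappa(k-l)s_ks_l\le2\sum_{t\in\mathbb Z}\kappa(t)<22 .$$

By linearity, $\mathrm{Tr}\,\rho\,\mathcal L(\sigma)\le22$ for every separable $\sigma$.

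The logarithm is operator concave, so it lies below its tangent at $\omega$:

$$\ln(\sigma/22)\le\ln\omega+\mathcal L(\sigma/22-\omega)=\ln\omega+\tfrac1{22}\mathcal L(\sigma)-I .$$

Taking the trace against $\rho$ gives $\mathrm{Tr}\,\rho\ln\sigma\le\mathrm{Tr}\,\rho\ln\omega+\ln22$. By eq. (6), $\mathrm{Tr}\,\rho\ln\omega\le-T+1$. This proves eq. (11).

*Step 2: with $M=2n$ and $\Lambda=\ln M-\ln\ln M$, the greedy basis satisfies*

$$H(p)\le T+\Lambda. \tag{13}$$

Let $P=\sum_ip_i$ be the probability that the two outcomes agree. Since $\rho>0$, we have $0<P<1$. For each $i$ there are $(n-i)+(m-i)\le M$ pairs $x\ne y$ with $x\wedge y=i$. Hence $\sum_{x\ne y}p_{x\wedge y}\le MP$.

The terms with $x=y$ cancel in $H(p)-T$. Jensen's inequality for the remaining terms gives

$$H(p)-T=\sum_{x\ne y}p(x,y)\ln\frac{p_{x\wedge y}}{p(x,y)}\le(1-P)\ln\frac{MP}{1-P}=\frac{\ln(Mw)}{1+w}, \tag{14}$$

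where $w=P/(1-P)$.

We now use $\ln z\le z/e$ twice. First, it gives $\Lambda\ge(1-1/e)\ln M\ge(\ln M)/e$. Second, it gives

$$\ln(Mw)=\Lambda+\ln(w\ln M)\le\Lambda+\frac{w\ln M}{e}\le\Lambda(1+w).$$

This proves eq. (13).

The entropy $S(\rho)$ cancels in $Q-E_R$. Equations (11) and (13) therefore yield

$$Q-E_R\le\ln2n-\ln\ln2n+1+\ln22\le\ln n-\ln\ln n+1+\ln44 .$$

Since $1+\ln44<5$, the theorem is established. ∎

The following example shows that the minimization over bases is needed. It uses the known sensitivity of $D$ to degenerate marginals [17].

(E1) Perturbed classical state

Let $\gamma_d=d^{-1}\sum_i|ii\rangle\langle ii|$ and $\rho_\epsilon=(1-\epsilon)\gamma_d+\epsilon\,\mu\otimes\nu$. Here $\mu$ is a nondegenerate state diagonal in the Fourier basis, and $\nu$ is a nondegenerate state diagonal in the standard basis. The state $\rho_\epsilon$ is separable, and these two bases are the eigenbases of its marginals. As $\epsilon\to0$, the decohered state tends to $I/d^2$, so $D(\rho_\epsilon)\to\ln d$. For large $d$, eq. (9) is thus false with $D$ in place of $Q$.

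We next show that eq. (9) cannot be improved by more than a constant, whatever the amount of entanglement.

**Theorem B**: For all integers $d\ge2$ and $1\le r\le d$, there is a state on $\mathbb C^d\otimes\mathbb C^d$ with maximally mixed marginals that is a mixture of pure states of Schmidt rank at most $r$ and satisfies

$$Q\ge\ln r+\ln d-\ln\ln d-15. \tag{15}$$

Consequently, for every $0\le E\le\ln d$,

$$-16\ \le\ \max_{E_R(\rho)\le E}Q(\rho)-\big(E+\ln d-\ln\ln d\big)\ \le\ 5. \tag{16}$$

Partition $\{1,\dots,d\}$ into $\lceil d/r\rceil\le2d/r$ sets $G$, each of size at most $r$, and put

$$\tau=\frac1d\sum_G\ \sum_{i,i'\in G}|ii\rangle\langle i'i'| .$$

This state has maximally mixed marginals. It is a mixture of $\lceil d/r\rceil$ pure states of Schmidt rank at most $r$.

Apply Lemma 2 with all $\tau_j=\tau$ and $K=\lceil6400\ln d\rceil\le6402\ln d$. Local unitaries preserve Schmidt rank, so the state (8) is a mixture of the required kind. Its rank is at most $2Kd/r$. Therefore

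$$Q\ge2\ln d-5.2-\ln\frac{12804\,d\ln d}{r}\ge\ln r+\ln d-\ln\ln d-15 .$$

For the lower bound in eq. (16), take $r=\lfloor e^E\rfloor$. Then $E_R\le\ln r\le E$ and $\ln r\ge E-\ln2$. The upper bound is Theorem A. ∎

The case $r=1$ gives the maximum over separable states. The case $E=\ln d$ gives the maximum over all states, since $E_R\le\ln d$ always. We turn to unequal dimensions and to the discord.

**Theorem C**: There is an absolute constant $C$ with the following property. For $2\le m\le n$, put $g=\ln\min\{m,\,n/\ln n\}$. Then

$$g-C\ \le\ \max_{\rm separable}\delta\ \le\ \max_{\rm separable}Q\ \le\ \max_{\rm all\ states}(Q-E_R)\ \le\ g+5. \tag{17}$$

The last inequality combines eqs. (3) and (9). The middle two hold because $\delta\le Q$ and because $E_R$ vanishes on separable states.

For the first inequality we use the uncertainty relation of Adamczak, Latała, Puchała and Życzkowski [11], in the following form. There are absolute constants $c_0$ and $m_0\ge3$ such that, for all $m\ge m_0$ and $K\ge2$, there exist $K$ orthonormal bases of $\mathbb C^m$ with this property: for every unit vector, the average of the $K$ outcome entropies is at least $(1-1/K)\ln m-c_0$.

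If $m<m_0$, the inequality holds with $C=\ln m_0$, since $\delta\ge0$. Otherwise put

$$L=\lfloor n/m\rfloor,\qquad J=\lceil(\ln m)/L\rceil,\qquad K=LJ\ge\ln m>1 .$$

Label the $K$ bases as $\{u^{lj}_x\}_x$, with $l\le L$ and $j\le J$. Choose $Lm\le n$ orthonormal vectors $|l,x\rangle$ in $B$. Consider the separable state

$$\rho=\frac1{mK}\sum_{l,j,x}|u^{lj}_x\rangle\langle u^{lj}_x|\otimes|l,x\rangle\langle l,x| .$$

It has $\rho_A=I/m$ and $S(\rho)\le\ln(mK)$.

A POVM element on $A$ proportional to $|\psi\rangle\langle\psi|$ leaves $B$ in a diagonal state with probabilities $K^{-1}\sum_j|\langle\psi|u_x^{lj}\rangle|^2$. The label $l$ is uniformly distributed in this state. By concavity of $H$ and the uncertainty relation, its entropy is at least

$$\ln L+(1-1/K)\ln m-c_0\ \ge\ \ln L+\ln m-1-c_0 .$$

Equation (4) then gives $\delta\ge\ln(m/J)-1-c_0$. Since $L\ge n/2m$, we have $J\le3\max\{1,\,m\ln m/n\}$. Hence $\ln(m/J)\ge g-\ln3$, which completes the proof. ∎

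Thus separable states come within a constant of $\ln m$ exactly when $n$ is at least of order $m\ln m$.

Finally we return to the isospectral problem of [1, 2]. The criterion of Theorem A is not implied by any test based on the spectrum and the marginals.

**Theorem D**: Let $d$ be a sufficiently large power of two. There is a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ with the same spectrum and the same marginals as the classical state $\gamma_d$ of (E1), such that

$$Q(\rho)\ge\ln d-5.2,\qquad \ln\ln d-11\le E_R(\rho)\le\ln\ln d+10. \tag{18}$$

The lower bound on $E_R$ is the one supplied by Theorem A.

Let $K$ be the least power of two with $K\ge6400\ln d$. Then $K\le12800\ln d$, and $K^2$ divides $d$ when $d$ is large. Write $A=A'A''A'''$, with factors of dimensions $K$, $K$ and $d/K^2$, and similarly for $B$. Let $\Phi$ be a maximally entangled pure state of $A''B''$, and put

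$$\tau_j=|j\rangle\langle j|_{A'}\otimes\frac{I_{B'}}K\otimes\Phi_{A''B''}\otimes(\gamma_{d/K^2})_{A'''B'''},\qquad j=1,\dots,K .$$

These states satisfy the hypotheses of Lemma 2. Each is proportional to a projector of rank $d/K$. The terms of eq. (8) have mutually orthogonal supports because of the factor $A'$. So $\rho$ has $d$ eigenvalues equal to $1/d$, and both marginals equal $I/d$, exactly as for $\gamma_d$.

Lemma 2 gives $Q\ge2\ln d-5.2-\ln d$. Theorem A then gives $E_R\ge\ln\ln d-10.2$. On the other hand, $\rho$ is a mixture of pure states of Schmidt rank $K$, so $E_R\le\ln K\le\ln\ln d+10$. ∎

The state in Theorem D obeys $\rho\le\rho_A\otimes I$ and $\rho\le I\otimes\rho_B$. It therefore passes the reduction criterion as well as the majorization criterion, and the bound $E_R\ge S(\rho_B)-S(\rho)$ gives zero. The deficit nevertheless recovers its unbounded entanglement to within a constant.

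**Table I.** Largest deficit $Q$ in several classes of states. All $O(1)$ terms are bounded by absolute constants.

| Class of states | Largest $Q$ | Theorem |
|---|---|---|
| Separable, $d\times d$ | $\ln d-\ln\ln d+O(1)$ | A, B |
| $E_R\le E\le\ln d$, $d\times d$ | $E+\ln d-\ln\ln d+O(1)$ | A, B |
| Schmidt number at most $r\le d$, $d\times d$ | $\ln r+\ln d-\ln\ln d+O(1)$ | A, B |
| All states, $d\times d$ | $2\ln d-\ln\ln d+O(1)$ | A, B |
| Separable, $m\times n$ with $m\le n$ | $\ln\min\{m,n/\ln n\}+O(1)$ | C |
| Same spectra as $\gamma_d$, $d$ a power of two | $\ln d+O(1)$ | D and eq. (3) |

## IV. DISCUSSION AND CONCLUDING REMARKS

The minimized deficit exceeds the relative entropy of entanglement by at most $\ln d-\ln\ln d+O(1)$, and an excess of this size occurs at every level of entanglement. The examples of Theorem B have maximally mixed marginals. They therefore also show how far the variational quantity proposed in [2] can be from an entanglement measure.

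The origin of the double logarithm is visible in eq. (14). Let $P$ be the probability that the two greedy outcomes agree. Relative to $\ln d$, the excess is reduced by about $\ln(1/P)+P\ln d$. The first term is the entropy needed to make agreement rare. The second is the information revealed when agreement occurs. Their sum is smallest near $P=1/\ln d$, where it equals $\ln\ln d+1$.

The constants have not been optimized. For $m=n=d$, eq. (9) improves on eq. (3) only when $\ln d>e^5$, so the results concern large systems. Applying the criterion also requires a lower bound on $H(p)$ in all product bases, and we give no efficient method for finding one.

Two questions remain open here. One is whether $\max_{\rm separable}Q-\ln d+\ln\ln d$ has a limit. The other is whether states with positive partial transpose can exceed the separable maximum by an unbounded amount.

## APPENDIX A
## ON THE DECOHERED ENTROPY OF RANDOMLY ROTATED STATES

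We prove Lemma 2. The method of nets and concentration is that of [9–12], applied here to both local bases at once.

We use the following result of Meckes and Meckes [18, Corollary 17]. Let $U_1,\dots,U_K$ be independent Haar unitaries of size $d$. Let $F(U_1,\dots,U_K)$ be real valued and $\ell$-Lipschitz for the metric $(\sum_j\|U_j-U_j'\|_2^2)^{1/2}$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Then

$$\Pr[F\ge\mathbb EF+t]\le\exp\!\big(-dt^2/12\ell^2\big). \tag{A1}$$

Let $V$ and $W$ be $d\times d$ contractions, with columns $v_x$ and $w_y$. These columns have norm at most one. Writing $z_+=\max\{z,0\}$, define

$$a_{xy}=\Big(\frac1K\sum_j\big\|\tau_j^{1/2}(v_x\otimes U_j^\dagger w_y)\big\|^2\Big)^{1/2},\qquad F_{V,W}=\Big(\sum_{x,y}(a_{xy}-1/d)_+^2\Big)^{1/2}. \tag{A2}$$

If $V$ and $W$ are unitary, then $a_{xy}^2=p(x,y)$ for the state (8) in the corresponding product basis.

*The mean.* Let $M_{jx}=\langle v_x|\tau_j|v_x\rangle$, an operator on $B$. The hypotheses of the lemma give

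$$0\le M_{jx}\le I/d,\qquad\sum_j\mathrm{Tr}\,M_{jx}\le K/d .$$

For a uniformly random unit vector $\psi$, the variable $\langle\psi|M|\psi\rangle$ has mean $\mathrm{Tr}\,M/d$. Its second moment is $[\mathrm{Tr}\,M^2+(\mathrm{Tr}\,M)^2]/d(d+1)$, so its variance is at most $\mathrm{Tr}\,M^2/d^2$. By independence,

$$\mathbb E\,a_{xy}^2\le\frac1{d^2},\qquad\mathrm{Var}(a_{xy}^2)\le\frac1{K^2d^2}\sum_j\mathrm{Tr}\,M_{jx}^2\le\frac1{Kd^4}.$$

Whenever $a_{xy}>1/d$, we have $a_{xy}-1/d\le\frac d2(a_{xy}^2-\mathbb E\,a_{xy}^2)$. Hence $\mathbb E(a_{xy}-1/d)_+^2\le1/(4Kd^2)$. Summing over $x$ and $y$ gives

$$\mathbb EF_{V,W}\le\frac1{2\sqrt K}. \tag{A3}$$

*The Lipschitz constant.* Put $Z_j=U_j-U_j'$. By the triangle inequality,

$$|F_{V,W}(U)-F_{V,W}(U')|^2\le\frac1K\sum_j\mathrm{Tr}\,\tau_j\big(VV^\dagger\otimes Z_j^\dagger WW^\dagger Z_j\big)\le\frac1{Kd}\sum_j\|Z_j\|_2^2 .$$

The last step uses $VV^\dagger\le I$, $WW^\dagger\le I$ and $\mathrm{Tr}_A\tau_j=I/d$. So we may take $\ell^2=1/(Kd)$. Equation (A1) with $t=9/\sqrt K$, together with eq. (A3), gives

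$$\Pr\big[F_{V,W}>10/\sqrt K\big]\le e^{-6.75\,d^2}. \tag{A4}$$

*All bases at once.* The contractions form the unit ball of a real normed space of dimension $2d^2$. By the usual volume argument, this ball contains a $\tfrac12$-net $\mathcal N$ for the operator norm with at most $5^{2d^2}$ points. Since $4\ln5<6.75$, a union bound gives unitaries $U_1,\dots,U_K$ with $F_{V,W}\le10/\sqrt K$ for all $V,W\in\mathcal N$. Fix these unitaries.

By successive approximation, any contraction can be written as $V=\sum_{s\ge0}2^{-s}V_s$ with $V_s\in\mathcal N$. So $V/2$ lies in the convex hull of $\mathcal N$. Each $a_{xy}$ is a seminorm in $V$ for fixed $W$, and in $W$ for fixed $V$. Thus $F_{V,W}$ is convex in each argument separately, and $F_{V/2,W/2}\le10/\sqrt K$ for all contractions $V,W$. For unitary $V$ and $W$ this reads

$$\sum_{x,y}\Big(\tfrac14\sqrt{p(x,y)}-\tfrac1d\Big)_+^2\le\frac{100}K. \tag{A5}$$

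*The entropy.* If $p(x,y)>64/d^2$, the corresponding term of eq. (A5) exceeds $p(x,y)/64$. Such pairs therefore have total probability at most $6400/K\le1/\ln d$.

The marginals of the state (8) equal $I/d$ by the hypotheses, so every $p(x,y)$ is at most $1/d$. Consequently

$$2\ln d-H(p)=\sum_{x,y}p(x,y)\ln\big(d^2p(x,y)\big)\le\ln64+\frac1{\ln d}\cdot\ln d<5.2 .$$

This proves Lemma 2. ∎
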